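\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\parskip \smallskipamount

\title{On the number of cospherical tuples in lattice cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 11P21, 11P55, 05D40}
\keywords{cospherical points, no-four-on-a-circle, singular matrices.}

\begin{abstract}
Let $S(n,d)$ be the number of $(d+2)$-tuples of distinct points of $[n]^d$ that lie on a sphere. Ghosal, Goenka and Keevash conjectured that $S(n,d)=O(n^{d^2+d-1})$, and proved this for $d=2$. We prove their conjecture in every dimension, with a power saving for all $d\ge3$. For $d\ge5$ we determine the exponent, showing that $S(n,d)=n^{d^2+d-2+o(1)}$. The proof uses a descent modulo primes to replace the count of tuples by a count of distinct spheres, which we estimate by exponential sums and the geometry of numbers.
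\end{abstract}

\maketitle

\section{Introduction}

How many points of the $n\times n$ grid can be chosen with no four on a circle or a line? This question of Erd\H{o}s and Purdy (see \cite[F3]{Guy}) is a companion to Dudeney's no-three-in-line problem. Thiele~\cite{Thi} showed that the answer has order $n$, and a construction with $2n-o(n)$ points was recently given in \cite{GGGKKP}. In $d$ dimensions, one asks for the largest size $f_{\mathrm{sph}}(n,d)$ of a subset of $[n]^d$ with no $d+2$ points on a sphere or a hyperplane \cite[Section~10.1, Problem~4]{BMP}. Suk and White~\cite{SW} proved $f_{\mathrm{sph}}(n,d)\ge n^{3/(d+1)-o(1)}$ for $d\ge3$, and Dong and Xu~\cite{DX} obtained $n-o(n)$ by an algebraic construction.

Behind these problems lies a counting question: how often are $d+2$ lattice points cospherical? Let $S(n,d)$ be the number of ordered $(d+2)$-tuples of distinct points of $[n]^d$ that lie on a sphere, where hyperplanes do not count as spheres. Building on work of Huxley and Konyagin~\cite{HK}, Ghosal, Goenka and Keevash~\cite{GGK} found an asymptotic formula of order $n^5$ for $S(n,2)$. For $d\ge3$ they proved
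\[
 \Omega(n^{d^2+d-2})\le S(n,d)\le n^{d^2+2d-4+o(1)}+O(n^{d^2+d}\log n).
\]
They conjectured \cite[Conjecture~5.1]{GGK} that $S(n,d)=O(n^{d^2+d-1})$ for all $d\ge2$, which is the order of the corresponding count for hyperplanes. They also suggested that for $d\ge 3$ their lower bound has the correct exponent. We prove the conjecture, and confirm the stronger prediction in all but two dimensions.

\begin{theorem}\label{thm:main}
For every $d\ge5$ we have $S(n,d)=n^{d^2+d-2+o(1)}$. Moreover,
\[
 S(n,3)\le n^{11-1/35+o(1)}\qquad\text{and}\qquad S(n,4)\le n^{19-1/2+o(1)}.
\]
In particular, $S(n,d)=O(n^{d^2+d-1})$ for every $d\ge2$.
\end{theorem}

There are $n^{d^2+d}$ ways to choose $d+1$ points of $[n]^d$. Thus for $d\ge5$, the circumsphere of a random simplex with vertices in $[n]^d$ passes through $n^{-2+o(1)}$ further points of $[n]^d$ on average.

The proof also applies to spheres of lower dimension. A \emph{$k$-configuration} is an ordered $(k+2)$-tuple of distinct points that lie on a sphere and whose affine span has dimension $k$. For example, a $2$-configuration is a concyclic quadruple. Let $T_k(n)$ be the number of $k$-configurations in $[n]^d$.

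\begin{theorem}\label{thm:lowdim}
Let $d\ge4$ and $2\le k\le d$, with $(k,d)\ne(4,4)$. Then $T_k(n)=n^{d(k+1)-2+o(1)}$.
\end{theorem}

\subsection{Random constructions and random matrices}

One motivation for the conjecture in \cite{GGK} was to decide whether random sampling and deletion attain the correct order of $f_{\mathrm{sph}}(n,d)$. Theorem~\ref{thm:main} shows that they do. The bound $\Omega(n)$ itself is known from \cite{DX}; what is new is that the random construction achieves it.

\begin{cor}\label{cor:random}
Let $d\ge3$, and let $c>0$ be small enough in terms of $d$. Select each point of $[n]^d$ independently with probability $cn^{1-d}$, and delete one point from each set of $d+2$ selected points on a sphere or a hyperplane. Then the expected number of remaining points is at least $cn/2$.
\end{cor}

It was also suggested in \cite[Section~5.1]{GGK} that equal rows might be the dominant cause of singularity for the random matrix that tests cosphericity. This is indeed the case.

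\begin{cor}\label{cor:matrix}
Let $d\ge3$, and let $x_0,\dots,x_{d+1}$ be independent uniformly random points of $[n]^d$. The matrix with rows $(1,x_i,|x_i|^2)$ is singular with probability $\binom{d+2}{2}n^{-d}+O(n^{-d-1})$.
\end{cor}

\subsection{Methods}

The points of a $d$-configuration satisfy an essentially unique affine relation with coprime integer coefficients. If the largest coefficient has size $g$, then the sphere through the points belongs to an explicit family of $O(n^{d^2+d-2}(n^2/g)^{d+2})$ spheres. So for $g\ge n^2$ there are few spheres, although they may be very rich in lattice points, while for $g\le n^2$ there are few relations.

\subsubsection{From spheres to tuples}
The main step is to show that richness costs nothing: it suffices to count \emph{distinct} spheres. We split the lattice points of a rich sphere into residue classes modulo a prime $p$, and rescale each class to obtain configurations in a smaller cube. This alone loses a factor of $p$. However, the rescaled sphere has leading coefficient divisible by $p$, so averaging over $p$ recovers that factor.

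Passing to residue classes is familiar from the Linnik--Karatsuba treatment of Vinogradov's mean value (see \cite[Chapter~5]{Vau}) and from Heath-Brown's determinant method~\cite{HB}. Our treatment of spheres whose points concentrate on a smaller flat adapts the one in \cite[Section~3]{GGK}.

\subsubsection{Small relations}
Once the relation is fixed, the coordinate vectors lie in a lattice, as in Katznelson's count of matrices of given rank~\cite{Kat}, and they satisfy one quadratic equation. We bound the resulting exponential sum by Davenport's shrinking argument \cite[Chapter~12]{Dav}. The average over relations is then handled by the divisor bound. The broad strategy of fibring a counting problem in two ways, according to the relative sizes of the variables, also appears in work on biprojective varieties \cite{BHB,Sch}.

\subsubsection{Dimensions three and four}
Here the exponential sum estimates do not reach $g=n^2$. In the intermediate range we discard one point of the configuration, and count the remaining simplices using the congruences that the relation imposes on them.

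\subsection{Organisation}
Section~\ref{sec:prelim} contains definitions and lattice point estimates. The descent is carried out in Section~\ref{sec:descent}. Small and large relations are treated in Sections~\ref{sec:small} and~\ref{sec:large}, and the results above are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} describes what remains open.

\section{Configurations and lattices}\label{sec:prelim}

Throughout, $d\ge3$ is fixed, $|\cdot|$ is the Euclidean norm on vectors, $\|\cdot\|$ is the distance to the nearest integer, and $e(x)=e^{2\pi ix}$. We write $X\lesssim Y$ if $X=O_d(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. We write $X\lessapprox Y$ if $X=O_{d,\eps}(n^\eps Y)$ for every $\eps>0$. The \emph{divisor bound} states that a nonzero integer of size $n^{O(1)}$ has $\lessapprox1$ divisors. We set
\[
 M_k=n^{d(k+1)-2}.
\]

\subsection{Circuits and heights}
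Let $(x_0,\dots,x_{k+1})$ be a $k$-configuration in $[n]^d$. It lies on a unique $(k-1)$-sphere. Up to sign, there is a unique primitive vector $\lambda\in\Z^{k+2}$ with $\sum\lambda_i=0$ and $\sum\lambda_ix_i=0$, which we call its \emph{relation}. Since $|x|^2$ agrees with an affine function on any sphere, we have
\begin{equation}\label{eq:relation}
 \sum_i\lambda_i\Psi(x_i)=0,\qquad\text{where }\Psi(x)=(1,x,|x|^2).
\end{equation}
The \emph{height} of the configuration is $\max|\lambda_i|$, which is $O(n^k)$ by Cramer's rule. We call the configuration a \emph{$k$-circuit} if every $\lambda_i$ is nonzero. In general, the points with $\lambda_i\ne0$ form a $j$-circuit for some $j\le k$, and $j\ge2$ because a line meets a sphere at most twice.

Let $C_k(n,g)$ be the number of $k$-circuits in $[n]^d$ with height in $[g,2g)$, and let $N_k(n,g)$ be the number of $(k-1)$-spheres containing at least one of them. Let $N_k(n)$ be the number of $(k-1)$-spheres containing a $k$-circuit in $[n]^d$ of any height. Then
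\begin{equation}\label{eq:dyadic}
 N_k(n,g)\le C_k(n,g)\qquad\text{and}\qquad N_k(n)\le\sum_gN_k(n,g),
\end{equation}
where $g$ runs over the $O(\log n)$ powers of two with $1\le g\lesssim n^k$. We always take $g$ in this range.

\subsection{Lattice point estimates}
For a lattice $L$ in a Euclidean space, let $L(R)$ be the set of its vectors of length at most $R$. The following facts are standard consequences of Minkowski's second theorem and the existence of reduced bases; see \cite{Cas}.

\begin{lemma}\label{lem:lattice}
Let $L$ have rank $k$, covolume $\Delta$ and successive minima $\mu_1\le\dots\le\mu_k$. Then $\prod\mu_i\asymp\Delta$ and $|L(R)|\asymp\prod\max\{1,R/\mu_i\}$, with constants depending only on $k$. In particular, $|L(R)|\gtrsim R^k/\Delta$ for all $R$, and $|L(R)|\lesssim R^k/\Delta$ if $L$ contains $k$ independent vectors of length $O(R)$.
\end{lemma}

We quote two estimates from \cite{GGK}. The second rests on Katznelson's theorem~\cite{Kat}.

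\begin{lemma}[{\cite[Lemma~3.2]{GGK}}]\label{lem:sphere}
Every sphere in $\R^d$ contains $O_{d,\eps}(m^{d-2+\eps})$ points of $[m]^d$.
\end{lemma}

\begin{lemma}[{\cite[Proposition~1.8]{GGK}}]\label{lem:flats}
For $1\le k<d$, the number of $(d+2)$-tuples in $[n]^d$ that lie in a $k$-flat is $O(n^{d+k(d+1)})$.
\end{lemma}

The \emph{index} of a $k\times l$ integer matrix of rank $k$ is the index in $\Z^k$ of the subgroup generated by its columns. Equivalently, it is the greatest common divisor of the $k\times k$ minors.

\begin{lemma}\label{lem:index}
Let $k<l\le d$ and $G\ge1$. The number of $k\times l$ integer matrices with rank $k$, entries $O(n)$ and index at least $G$ is $\lessapprox n^{kl}G^{k-l}$.
\end{lemma}

\begin{proof}
The index $q$ is $O(n^k)$. By Hermite normal form and the divisor bound, $\Z^k$ has $\lessapprox q^{k-1}$ subgroups of index $q$. If such a subgroup is generated by vectors of length $O(n)$, then it contains $O(n^k/q)$ vectors of that length, by Lemma~\ref{lem:lattice}. Now sum $q^{k-1}(n^k/q)^l$ over $q\ge G$.
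\end{proof}

\section{From spheres to tuples}\label{sec:descent}

In this section we show that a bound on the number of spheres implies essentially the same bound on the number of configurations.

\begin{prop}\label{prop:descent}
Let $2\le k\le d$ and $\theta\ge0$. If $N_j(n)\lessapprox M_jn^\theta$ for all $2\le j\le k$, then $T_k(n)\lessapprox M_kn^\theta$.
\end{prop}

We need two lemmas. The first is a version of \cite[Lemma~3.4]{GGK}.

\begin{lemma}\label{lem:many}
Let $j\ge2$, and let $X$ be a set of $r\ge1$ cospherical points in a $j$-flat, with at most $r/2$ of them in any $(j-1)$-flat. Then $X$ contains $\gtrsim r^{j+2}$ $j$-configurations.
\end{lemma}

\begin{proof}
Any $j$ points lie in a $(j-1)$-flat, so $r\ge2j$. We can choose $j+1$ affinely independent points in turn, with at least $r/2$ options each time. There remain $r-j-1\ge r/4$ options for the last point.
\end{proof}

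If $d+1$ affinely independent points of $[n]^d$ lie on a sphere, then the sphere has a unique equation $a|x|^2+b\cdot x+c=0$ with $(a,b,c)\in\Z^{d+2}$ primitive and $a>0$. The coefficients have size $n^{O(1)}$ by Cramer's rule. We call $a$ the \emph{leading coefficient}. It is unchanged when the sphere is translated by an integer vector.

\begin{lemma}\label{lem:primes}
Let $\Sigma$ be a $(k-1)$-sphere containing $k+1$ affinely independent points of $[n]^d$. There is a positive integer $D\le n^{O(1)}$ such that the following hold for every prime $p\nmid D$.
\begin{enumerate}
\item[(i)] The lattice points of $\Sigma$ lie in at most $2p^{k-1}$ residue classes modulo $p$.
\item[(ii)] If $k=d$ and $x\in\Sigma\cap\Z^d$, then $p$ divides the leading coefficient of $p^{-1}(\Sigma-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the independent points as $x_0,x_0+y_1,\dots,x_0+y_k$, and let $\Delta=\det(y_i\cdot y_j)$. Every lattice point of $\Sigma$ has the form $x_0+\sum t_iy_i$, where $t_i\in\Delta^{-1}\Z$ and
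\[
 \Big|\sum t_iy_i\Big|^2=\sum t_i|y_i|^2 .
\]
If $p\nmid2\Delta$, this is a nontrivial quadratic equation for $(t_1,\dots,t_k)$ modulo $p$, which gives (i).

For (ii), let $f(x)=a|x|^2+b\cdot x+c$ be the primitive equation of $\Sigma$. On $\Sigma$ we have $|2ax+b|^2=|b|^2-4ac$, a positive integer of size $n^{O(1)}$. If $p$ does not divide it, then $2ax+b\not\equiv0\pmod p$. The rescaled sphere has equation
\[
 p^{-1}f(x+py)=ap|y|^2+(2ax+b)\cdot y=0.
\]
The greatest common divisor of these coefficients is prime to $p$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
By induction on $k$, we may assume that $T_j(n)\lessapprox M_jn^\theta$ for $2\le j<k$. Fix $\delta>0$, let $n$ be large, and put $P=\lceil n^\delta\rceil$. In this proof, implied constants may depend on $\delta$ and $\theta$. We claim that for every $m\le n$,
\begin{equation}\label{eq:recursion}
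 T_k(m)\lesssim P^{d(k+1)-2}(\log n)\,T_k(\lceil m/P\rceil)
 +P^{d(k+2)}\Big(N_k(m)+\sum_{2\le j<k}m^{d(k-j)}T_j(m)\Big).
\end{equation}
For each $(k-1)$-sphere $\Sigma$ containing a $k$-configuration in $[m]^d$, let $X_\Sigma=\Sigma\cap[m]^d$ and $r=r_\Sigma=|X_\Sigma|$. Call $\Sigma$ \emph{spread} if every $(k-1)$-flat contains at most $P^{-d}r$ points of $X_\Sigma$.

\noindent\textbf{Case 1.} Suppose that $\Sigma$ is spread. Let $\mathcal P$ be the set of primes in $(P,2P]$, so that $|\mathcal P|\gtrsim P/\log n$. A positive integer of size $n^{O(1)}$ has $O(1)$ prime factors in $\mathcal P$. Hence at least half of the primes in $\mathcal P$ do not divide the integer $D$ of Lemma~\ref{lem:primes}. Call these primes \emph{good} for $\Sigma$.

Let $p$ be good. The residue classes modulo $p$ with at least $r/(4p^{k-1})$ points of $X_\Sigma$ together contain at least $r/2$ points. Since $P^d\ge8p^{k-1}$, Lemma~\ref{lem:many} applies to each of these classes. So $X_\Sigma$ contains
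\[
 \gtrsim r\,(r/p^{k-1})^{k+1}\gtrsim r^{k+2}P^{1-k^2}
\]
$k$-configurations whose points are all congruent modulo $p$.

Write the points of such a configuration as $x_i=z+py_i$ with $z\in\{1-p,\dots,0\}^d$. Then $(y_i)$ is a $k$-configuration in $[\lceil m/P\rceil]^d$. The data $p$, $z$, $(y_i)$ determine $(x_i)$, and hence $\Sigma$. There are $O(P^d)$ choices for $z$. If $k=d$, then Lemma~\ref{lem:primes}(ii) shows that $p$ divides the leading coefficient of the sphere through $(y_i)$, so each $(y_i)$ arises from only $O(1)$ primes. Summing over spread spheres and their good primes gives
\[
 |\mathcal P|\,P^{1-k^2}\sum_{\Sigma\text{ spread}}r_\Sigma^{k+2}
 \lesssim P^d\,T_k(\lceil m/P\rceil)\cdot
 \begin{cases}|\mathcal P|,&\text{if }k<d,\\ 1,&\text{if }k=d.\end{cases}
\]
For $k<d$ we have $k^2-1\le dk-2$. Thus in both cases the spread spheres contribute at most the first term of \eqref{eq:recursion}.

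\noindent\textbf{Case 2.} Suppose that $\Sigma$ is not spread. Let $j\le k-1$ be least such that some $j$-flat $F$ contains more than $2^{j-k+1}P^{-d}r$ points of $X_\Sigma$.

If $j\le1$, then $r\lesssim P^d$. Such spheres carry $O(P^{d(k+2)}N_k(m))$ $k$-circuits in total. Any other $k$-configuration contains a smaller circuit, so these configurations are accounted for by the sum in \eqref{eq:recursion}.

If $j\ge2$, then by minimality Lemma~\ref{lem:many} applies to $X_\Sigma\cap F$, which therefore contains $\gtrsim(P^{-d}r)^{j+2}$ $j$-configurations. Let $E$ be the set of $(k-j)$-tuples in $X_\Sigma$ that, together with $F$, span the $k$-flat containing $\Sigma$. Every $k$-configuration on $\Sigma$ includes a member of $E$, so $\Sigma$ carries $O(|E|r^{j+2})$ of them. This is $O(P^{d(j+2)})$ times the number of pairs consisting of a $j$-configuration in $X_\Sigma\cap F$ and a member of $E$. Such a pair determines $\Sigma$, and there are at most $m^{d(k-j)}T_j(m)$ pairs altogether. This proves \eqref{eq:recursion}.

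Now put $\beta=d(k+1)-2+\theta$. As $m^\delta\le P$, our hypotheses and \eqref{eq:recursion} give
\[
 T_k(m)\lesssim P^\beta(\log n)\,T_k(\lceil m/P\rceil)+P^{d(k+2)+1}m^\beta .
\]
Apply this with $m=\lceil n/P^i\rceil$ for $i=0,1,\dots$. We have $P^im\le2n$ while $m>1$, and after at most $\lceil1/\delta\rceil$ steps we reach $T_k(1)=0$. Therefore $T_k(n)\lesssim(\log n)^{\lceil1/\delta\rceil}P^{d(k+2)+1}n^\beta$. Since $\delta$ was arbitrary, the result follows.
\end{proof}

\section{Circuits of small height}\label{sec:small}

Our goal in this section is the following estimate.

\begin{prop}\label{prop:small}
Let $1\le g\le n^2$.
\begin{enumerate}
\item[(i)] If $d\ge4$ and $3\le k\le d$, then $C_k(n,g)\lessapprox M_k\,g^{k-d}(1+g^3n^{4-2k})$.
\item[(ii)] If $d=3$, then $C_3(n,g)\lessapprox M_3\,(g^{2/3}+g^{5/2}n^{-8/5})$.
\item[(iii)] For all $d\ge3$, we have $C_2(n,g)\lessapprox M_2\,(1+g^{10/3-d}+g^{4/3}n^{2-d})$.
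\end{enumerate}
\end{prop}

\subsection{An exponential sum}
Fix $k\ge3$ and $g$, and put $t=n^k/g$. Let $\mathcal R$ be the set of relations of $k$-circuits in $[n]^d$ with height in $[g,2g)$. Then $|\mathcal R|\lesssim g^{k+1}$. For $\lambda\in\mathcal R$, define
\[
 \Lambda=\Lambda_\lambda=\{u\in\Z^{k+2}:\lambda\cdot u=0\}/\Z\one,
 \qquad B(u,v)=\sum_i\lambda_iu_iv_i,
\]
where $\one=(1,\dots,1)$. The form $B$ is well defined on $\Lambda$. By orthogonal projection, we regard $\Lambda$ as a lattice in the $k$-dimensional space $V=\lambda^\perp\cap\one^\perp$. Its covolume is $\asymp g$.

Consider a circuit with relation $\lambda$, and let $u^{(j)}$ list the $j$th coordinates of its points. Then $u^{(1)},\dots,u^{(d)}$ are vectors of length $O(n)$ in $\Lambda$ that span $V$. They determine the circuit up to translation, and $\sum_jB(u^{(j)},u^{(j)})=0$ by \eqref{eq:relation}. Orthogonality therefore gives
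\begin{equation}\label{eq:circle}
 C_k(n,g)\lesssim n^d\sum_{\lambda\in\mathcal R}\int_0^1|\Theta_\lambda(\alpha)|^d\,d\alpha,
 \qquad\text{where }\Theta_\lambda(\alpha)=\sum_{u\in\Lambda}e^{-\pi|u|^2/n^2}e(\alpha B(u,u)).
\end{equation}
Since $\Lambda$ has $k$ independent vectors of length $O(n)$, we have $|\Theta_\lambda|\lesssim t$ by Lemma~\ref{lem:lattice}, and every nonzero vector of the dual lattice $\Lambda^*$ has length $\gtrsim1/n$.

Let $1\le H\le n$ and $U=n^2/H$. We say that $h\in\Lambda(H)$ is \emph{resonant at $\alpha$} if
\[
 \|2\alpha B(h,u)\|\le|u|/U\quad\text{for all }u\in\Lambda.
\]
The next lemma is Davenport's shrinking argument, in the form that we need.

\begin{lemma}\label{lem:shrink}
The number of $h\in\Lambda(H)$ that are resonant at $\alpha$ is $\gtrsim(H^k/g)\,|\Theta_\lambda(\alpha)|^2/t^2$.
\end{lemma}

\begin{proof}
Let $A$ be the self-adjoint operator on $V$ with $B(h,u)=Ah\cdot u$, and consider the lattice
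\[
 L=\{(h/n,\ n(2\alpha Ah-w)):h\in\Lambda,\ w\in\Lambda^*\}\subset V\times V.
\]
Expand $|\Theta_\lambda(\alpha)|^2$ as a sum over pairs $(u+h,u)$, and note that $|u+h|^2+|u|^2=2|u+h/2|^2+|h|^2/2$. Poisson summation in $u$ gives
\[
 |\Theta_\lambda(\alpha)|^2\lesssim t\sum_{z\in L}e^{-\pi|z|^2/2}\lesssim t\,|L(1)|,
\]
where the last step uses $|L(R)|\lesssim R^{2k}|L(1)|$ for $R\ge1$.

The standard symplectic form on $V\times V$ is integer-valued on $L$, because $A$ is self-adjoint. So the vectors of $L$ of length less than $1$ span an isotropic subspace, which has dimension at most $k$. Thus the $(k+1)$st successive minimum of $L$ is at least $1$, and Lemma~\ref{lem:lattice} gives $|L(1)|\lesssim(n/H)^k|L(H/n)|$.

A vector of $L(H/n)$ has $|h|\le H$ and $|2\alpha Ah-w|\le1/U$, so $h$ is resonant at $\alpha$. As $1/U\le1/n$, each $h$ occurs with $O(1)$ vectors $w$. The lemma follows since $n^k=tg$.
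\end{proof}

\subsection{Averaging over the relation}
An element $h\in\Lambda$ partitions the $k+2$ indices into \emph{level sets}, on which its coordinates are equal. If $h\ne0$, then each level set has at most $k$ elements, since $\lambda$ has no zero entry. We call $h\ne0$ \emph{sparse} if it has a level set of size $k$, and \emph{ordinary} otherwise. The sparse vectors lie on $O(1)$ lines through the origin, so $\Lambda(H)$ contains $O(H)$ of them.

For $h\in\Lambda_\lambda(H)$, let $\rho(\lambda,h)$ be the measure of the set of $\alpha\in[0,1]$ at which $h$ is resonant.

\begin{lemma}\label{lem:average}
We have
\[
 \sum_{\lambda\in\mathcal R}\ \sum_{\substack{h\in\Lambda_\lambda(H)\\ h\text{ ordinary}}}\rho(\lambda,h)
 \lessapprox(gH)^k\left(\frac1{gn^2}+\frac{gH^{k-1}}{n^{2k-2}}+\frac{H^{5-k}}{n^4}\right).
\]
The same bound holds for the sum over all nonzero $h$ if $H^{2-k}n^{-2}$ is added inside the bracket.
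\end{lemma}

\begin{proof}
Given $h\ne0$, choose an index $i_0$ in a largest level set, and an index $i_1$ in a largest of the other level sets. Let $I$ be the set of the $k$ remaining indices, and represent $h$ with $h_{i_0}=0$. If $h$ is ordinary, then each level set meets $I$ in at most $\max\{k-2,\lfloor(k+2)/3\rfloor\}=k-2$ indices. If $h$ is sparse, then it vanishes at exactly $k-1$ indices of $I$. There are $O(1)$ possible pairs $(i_0,i_1)$, so we may fix one.

Let $\Lambda'$ be the sublattice of $\Lambda$ represented by vectors supported on $I$. It has rank $k-1$ and covolume $O(g)$, so $|\Lambda'(U/8)|\gtrsim U^{k-1}/g$. If $h$ is resonant at $\alpha$, then the average of $e(2\alpha B(h,u))$ over $u\in\Lambda'(U/8)$ has real part at least $1/2$. By Parseval's identity,
\[
 \rho(\lambda,h)\lesssim gU^{1-k}\,\big|\{u\in\Lambda'(U):B(h,u)=0\}\big|.
\]
The coordinates $(\lambda_i,h_i)_{i\in I}$ determine the nonzero integer $\lambda_{i_1}h_{i_1}=-\sum_{i\in I}\lambda_ih_i$. By the divisor bound and the equation $\sum\lambda_i=0$, they determine $(\lambda,h)$ up to $\lessapprox1$ choices. The sum in the lemma is therefore $\lessapprox gU^{1-k}W$, where $W$ counts the integer solutions $(\lambda_i,h_i,u_i)_{i\in I}$ of
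\[
 \sum_{i\in I}\lambda_iu_i=\sum_{i\in I}\lambda_iu_ih_i=0,\qquad
 0<|\lambda_i|<2g,\quad h_i=O(H),\quad u_i=O(U),
\]
subject to the above restrictions on level sets.

Let $J\subseteq I$ be the support of $u$, and let $j=|J|$. There are $O((gH)^{k-j})$ choices for the coordinates outside $J$. For $i\in J$, put $z_i=\lambda_iu_i$. This is a nonzero integer of size $O(gU)$, and it determines $(\lambda_i,u_i)$ up to $\lessapprox1$ choices. The equations become $\sum_Jz_i=\sum_Jz_ih_i=0$. We distinguish three cases.

\noindent\textbf{Case 1.} If $J$ is empty, the contribution to $W$ is $O((gH)^k)$.

\noindent\textbf{Case 2.} Suppose that $h_r\ne h_s$ for some $r,s\in J$. Choose $h_r$, and choose $(z_i,h_i)$ for $i\in J\setminus\{r,s\}$. Since $\sum_Jz_i(h_i-h_r)=0$, the nonzero integer $z_s(h_s-h_r)$ is now determined. This leaves $\lessapprox1$ choices for $(z_s,h_s)$, and then $z_r$ is determined. The contribution is
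\[
 \lessapprox H(gUH)^{j-2}(gH)^{k-j}\le g^{k-2}H^{k-1}U^{k-2}.
\]

\noindent\textbf{Case 3.} Suppose that $J$ is nonempty and $h$ is constant on $J$. There are $O(H)$ choices for this constant and $O((gU)^{j-1})$ choices for $(z_i)$, so the contribution is $\lessapprox g^{k-1}H^{k-j+1}U^{j-1}$. As $H\le U$, this is at most $g^{k-1}H^3U^{k-3}$ when $j\le k-2$. The only other possibility is that $h$ is sparse and $j=k-1$. The constant is then zero, and the contribution is $\lessapprox g^{k-1}HU^{k-2}$.

Multiplying these bounds by $gU^{1-k}$ and substituting $U=n^2/H$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}(i) and (ii)]
For each power of two $K\ge1$, define
\[
 \sigma(K)=g^{-k-1}\sum_{\lambda\in\mathcal R}\operatorname{meas}\{\alpha\in[0,1]:|\Theta_\lambda(\alpha)|^2\ge t^2/K\}.
\]
Then $\sigma(K)\lesssim1$. Since $|\Theta_\lambda|\lesssim t$, it follows from \eqref{eq:circle} that
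\begin{equation}\label{eq:levels}
 C_k(n,g)\lesssim M_k\,g^{k-d}\cdot gn^2\sum_KK^{-d/2}\sigma(K).
\end{equation}
Let $C$ be a large constant depending only on $d$.

For (i), take $H=(CgK)^{1/(k-1)}$. The values of $K$ with $H>n$ contribute $O(g^2n^{2-2k})$ to the sum in \eqref{eq:levels}, because $d\ge4$. Suppose that $H\le n$. If $|\Theta_\lambda(\alpha)|^2\ge t^2/K$, then Lemma~\ref{lem:shrink} supplies $\gtrsim CH$ resonant vectors, where the implied constant does not depend on $C$. Only $O(H)$ of them are zero or sparse, so at least $H$ are ordinary. Lemma~\ref{lem:average} and Markov's inequality give
\[
 K^{-2}\sigma(K)\lessapprox\frac1{gn^2}+\frac{g^2}{n^{2k-2}}+\frac{H^{5-k}}{Kn^4}.
\]
The third term can be dropped. For $k=3$ it is $O(gn^{-4})$, which is dominated by the second term. For $k=4$ it is $O(g^{1/3}n^{-4})$, which is dominated by the geometric mean of the first two. For $k\ge5$ it is at most $n^{-4}\le1/(gn^2)$. Summing over the $O(\log n)$ relevant values of $K$ proves (i).

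For (ii), we have $k=d=3$, and we take $H=(CgK)^{1/3}$. The values of $K$ with $H>n$ contribute $O(g^{3/2}n^{-9/2})$ to the sum in \eqref{eq:levels}. For $H\le n$, Lemma~\ref{lem:shrink} supplies a nonzero resonant vector whenever $|\Theta_\lambda(\alpha)|^2\ge t^2/K$. The second assertion of Lemma~\ref{lem:average} gives
\[
 K^{-3/2}\sigma(K)\lessapprox K^{-1/2}\left(\frac1{gn^2}+\frac{gH^2}{n^4}+\frac1{Hn^2}\right)
 \lesssim\frac1{g^{1/3}n^2}+\frac{g^{5/3}K^{1/6}}{n^4}.
\]
The left-hand side is also $O(K^{-3/2})$, and $\min\{YK^{1/6},K^{-3/2}\}\le Y^{9/10}$ for all $Y>0$. Hence the sum in \eqref{eq:levels} is $\lessapprox g^{-1/3}n^{-2}+g^{3/2}n^{-18/5}$, which proves (ii).
\end{proof}

\subsection{Counting concyclic quadruples}
For $k=2$, a divisibility argument replaces the exponential sum.

\begin{proof}[Proof of Proposition~\ref{prop:small}(iii)]
Let $(x_0,x_1,x_2,x_3)$ be a $2$-circuit with relation $\lambda$ and height in $[g,2g)$. By \eqref{eq:relation}, the vectors $\lambda_0\Psi(x_0)+\lambda_1\Psi(x_1)$ and $\lambda_2\Psi(x_2)+\lambda_3\Psi(x_3)$ are negatives of each other. Applying the quadratic form $(s,y,w)\mapsto sw-|y|^2$ to both gives
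\begin{equation}\label{eq:chords}
 \lambda_0\lambda_1|x_0-x_1|^2=\lambda_2\lambda_3|x_2-x_3|^2 .
\end{equation}
No prime divides three of the $\lambda_i$, since $\lambda$ is primitive with sum zero. Comparing valuations, we see that the product of $\gcd(\lambda_0\lambda_1,\lambda_2\lambda_3)$ and its analogues for the other two pairings divides $\lambda_0\lambda_1\lambda_2\lambda_3$. After relabelling, we may therefore assume that
\[
 E:=\gcd(\lambda_0\lambda_1,\lambda_2\lambda_3)\lesssim g^{4/3}\qquad\text{and}\qquad|\lambda_3|\ge g.
\]
At the cost of a factor $n^d$, we translate so that $x_0=0$.

\noindent\textbf{Case 1.} Suppose that $\lambda_2+\lambda_3=0$. Then the chords $x_0x_1$ and $x_2x_3$ are parallel, say $x_1=sv$ and $x_3=x_2+s'v$ with $v$ primitive and $s,s'$ nonzero integers. Parallel chords have the same perpendicular bisector, so $v\cdot x_2$ is determined by $v,s,s'$. The lattice $v^\perp\cap\Z^d$ has covolume $|v|$ and contains $d-1$ independent vectors of length at most $|v|\lesssim n$. By Lemma~\ref{lem:lattice}, the contribution of this case is
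\[
 \lesssim n^d\sum_{0<|v|\lesssim n}\frac{n^2}{|v|^2}\cdot\frac{n^{d-1}}{|v|}\lessapprox n^{3d-2}=M_2 .
\]

\noindent\textbf{Case 2.} Suppose that $\lambda_2+\lambda_3\ne0$, and fix $x_1\ne0$ and $E$. By \eqref{eq:chords}, $\lambda_2\lambda_3$ divides $E|x_1|^2$, so there are $\lessapprox1$ choices for $(\lambda_2,\lambda_3)$. Each prime factor of $E$ divides exactly one of $\lambda_0,\lambda_1$. Thus $E=E_0E_1$ with $E_0,E_1$ coprime and $E_i\mid\lambda_i$. This factorisation and the value of $\lambda_0+\lambda_1$ determine $\lambda_0$ modulo $E$, leaving $O(1+g/E)$ choices. Summing over $E$, we find that each $x_1$ allows $\lessapprox g^{4/3}$ relations $\lambda$.

Now fix $\lambda$ as well, and let $\gamma(x_1)$ be the greatest common divisor of the coordinates of $x_1$. The equation $\lambda_1x_1+\lambda_2x_2+\lambda_3x_3=0$ shows that $\gcd(\lambda_2,\lambda_3)$ divides $\gamma(x_1)$. It also confines $x_2$ to one residue class modulo $|\lambda_3|/\gcd(\lambda_2,\lambda_3)$, a modulus of size at least $g/\gamma(x_1)$. Eliminating $x_3$ from \eqref{eq:relation} gives
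\[
 \lambda_1\lambda_3|x_1|^2+\lambda_2\lambda_3|x_2|^2+|\lambda_1x_1+\lambda_2x_2|^2=0.
\]
The coefficient of $|x_2|^2$ is $\lambda_2(\lambda_2+\lambda_3)\ne0$, so $x_2$ lies on a fixed sphere. By Lemma~\ref{lem:sphere}, there are $\lessapprox(1+n\gamma(x_1)/g)^{d-2}$ choices for $x_2$, and these determine $x_3$. Since $\sum_{x_1}\gamma(x_1)^{d-2}\lesssim n^d$, this case contributes $\lessapprox n^{2d}g^{4/3}(1+n/g)^{d-2}$, as required.
\end{proof}

\section{Circuits of large height}\label{sec:large}

For large heights we count spheres rather than circuits.

\begin{prop}\label{prop:large}
Let $2\le k\le d$.
\begin{enumerate}
\item[(i)] We have $N_d(n,g)\lesssim M_d\,(n^2/g)^{d+2}$.
\item[(ii)] If $k<d$, then $N_k(n,g)\lessapprox M_k\,n^2g^{k-d}$.
\item[(iii)] If $k\ge3$, then $N_k(n,g)\lessapprox M_k\,g^{k-d}(n^2/g+1+gn^{2-k})$.
\end{enumerate}
\end{prop}

Part (iii) is needed only for $d\in\{3,4\}$. It rests on the following lemma, in which products of vectors are taken coordinatewise.

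\begin{lemma}\label{lem:congruence}
Let $3\le k\le d$. The number of triples $(\Gamma,h,v)$, where $\Gamma\le\Z^k$ has cyclic quotient of order in $[g,2g)$, the vectors $h,v$ have entries $O(n)$, and $h,v,hv\in\Gamma$, is
\[
 \lessapprox g^{k-3}n^{2k}+g^{k-2}n^{k+1}+g^{k-1}n^k .
\]
\end{lemma}

\begin{proof}
Fix $h,v$, and suppose that the $k\times3$ matrix $(h,v,hv)$ has rank $r$ and invariant factors $e_1\mid\dots\mid e_r$. There are $q^{k-r}\prod_i\gcd(e_i,q)$ homomorphisms $\Z^k\to\Z/q\Z$ that vanish on $h$, $v$ and $hv$. Each subgroup with quotient $\Z/q\Z$ is the kernel of $\phi(q)$ homomorphisms, where $\phi$ is Euler's function. We have $q/\phi(q)\lessapprox1$, and for $r\ge1$ the divisor bound gives $\sum_{q<2g}\gcd(e_r,q)\lessapprox g$. So the number of choices for $\Gamma$ is
\[
 \lessapprox g^{k-r}e_1\cdots e_{r-1},
\]
where an empty product equals $1$. We sum this over $(h,v)$ according to the rank.

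If $r=3$, then $e_1e_2$ is the greatest common divisor of the $2\times2$ minors. It therefore divides the index of the $2\times k$ matrix with rows $h,v$. By Lemma~\ref{lem:index} and dyadic summation, these indices have sum $\lessapprox n^{2k}$. This gives the first term.

Next, we claim that for $1\le m\lesssim n$ there are $\lessapprox m^{k+1}$ pairs $(h,v)$ with entries $O(m)$ and $r=2$. We may assume that the first two rows of $(h,v,hv)$ are independent. Then every row satisfies $ah_iv_i+bh_i+cv_i=0$, where
\[
 a=h_1v_2-h_2v_1,\qquad b=v_1v_2(h_2-h_1),\qquad c=h_1h_2(v_1-v_2)
\]
are not all zero. If $abc\ne0$, the equation reads $(ah_i+c)(av_i+b)=bc$ and has $\lessapprox1$ solutions, which gives $\lessapprox m^4\le m^{k+1}$ pairs. If $abc=0$, there are $O(m^3)$ choices for the first two rows and $O(m)$ for each other row. This proves the claim.

When $r=2$, the factor $e_1$ divides all entries of $h$ and $v$, and dividing both vectors by it preserves the rank. So the pairs with $r=2$ contribute $\lessapprox g^{k-2}\sum_{e\lesssim n}e(n/e)^{k+1}$, which gives the second term.

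Finally, if $r\le1$, then either $h=0$, or $v=0$, or both are multiples of the same $0/1$ vector. These $O(n^k)$ pairs contribute $\lessapprox g^{k-1}n^k+g^k\lesssim g^{k-1}n^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For (i), take a $d$-circuit with relation $\lambda$ and height at least $g$, and let $a|x|^2+b\cdot x+c=0$ be the primitive equation of its sphere. The square matrix with rows $\Psi(x_i)$ has rank $d+1$. Its left and right kernels are spanned by the primitive vectors $\lambda$ and $w=(c,b,a)$, so its adjugate is a nonzero integer multiple of $w\lambda^{\mathsf T}$. Bounding the minors gives
\[
 1\le a\lesssim n^d/g,\qquad|b|\lesssim n^{d+1}/g,\qquad|c|\lesssim n^{d+2}/g.
\]
There are $O((n^{d+1}/g)^{d+2})$ such triples, and $M_d=n^{(d-1)(d+2)}$. This proves (i).

For the other parts, take a $k$-circuit of height $q\in[g,2g)$, labelled so that $|\lambda_{k+1}|=q$. The points $x_0,\dots,x_k$ are affinely independent, and they determine the $(k-1)$-sphere. At the cost of a factor $n^d$, translate so that $x_0=0$. Let $u_1,\dots,u_d\in[-n,n]^k$ be the columns of the matrix with rows $x_1,\dots,x_k$. Since $\gcd(\lambda_1,\dots,\lambda_k,q)=1$, the subgroup
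\[
 \Gamma=\{y\in\Z^k:\lambda_1y_1+\dots+\lambda_ky_k\equiv0\pmod q\}
\]
has cyclic quotient of order $q$. By \eqref{eq:relation}, it contains $u_1,\dots,u_d$ and $u_1^2+\dots+u_d^2$. In particular, the matrix has index at least $g$, and (ii) follows from Lemma~\ref{lem:index}.

For (iii), fix a subgroup $\Gamma$ arising in this way, and let $Y=\Gamma\cap[-n,n]^k$. The columns span $\R^k$, so $|Y|\lesssim n^k/g$. Summing over the characters $\chi$ of $\Z^k/\Gamma$, we see that the number of possible $(u_1,\dots,u_d)$ is at most
\[
 \frac1q\sum_\chi\Big|\sum_{y\in Y}\chi(y^2)\Big|^d
 \le|Y|^{d-2}\,\big|\{(y,y')\in Y^2:y^2-y'^2\in\Gamma\}\big|.
\]
Put $h=y-y'$ and $v=y+y'$, and sum over $\Gamma$ using Lemma~\ref{lem:congruence}. We obtain
\[
 N_k(n,g)\lessapprox n^{d(k+1)}g^{k-d}\big(g^{-1}+n^{1-k}+gn^{-k}\big),
\]
which implies (iii).
\end{proof}

\section{Counting cospherical tuples}\label{sec:proofs}

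\subsection{Combining the estimates}

\begin{prop}\label{prop:upper}
For $2\le k\le d$ we have $T_k(n)\lessapprox M_kn^\theta$, where
\[
 \theta=\begin{cases}34/35,&\text{if }d=3,\\ 1/2,&\text{if }k=d=4,\\ 0,&\text{otherwise}.\end{cases}
\]
\end{prop}

\begin{proof}
For fixed $d$, the value of $\theta$ is nondecreasing in $k$. By Proposition~\ref{prop:descent} and \eqref{eq:dyadic}, it suffices to show that $N_k(n,g)\lessapprox M_kn^\theta$ for every $k$ and $g$.

\noindent\textbf{Case 1: $k=2$.} For $d\ge4$, use Proposition~\ref{prop:small}(iii) when $g\le n$ and Proposition~\ref{prop:large}(ii) when $g>n$. For $d=3$, switching between the same two bounds at $g=n^{9/7}$ gives $N_2(n,g)\lessapprox M_2n^{5/7}$.

\noindent\textbf{Case 2: $k\ge3$ and $d\ge5$.} For $g\le n^2$, use Proposition~\ref{prop:small}(i). The quantity $g^{k-d+3}n^{4-2k}$ is at most $g/n^2$, $g^2/n^4$ or $g^3/n^6$, according as $k=3$, $k=4$ or $k\ge5$, so it is at most $1$. For $g>n^2$, use Proposition~\ref{prop:large}(i) or (ii).

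\noindent\textbf{Case 3: $k\ge3$ and $d=4$.} If $k=3$, use Proposition~\ref{prop:small}(i) for $g\le n$ and Proposition~\ref{prop:large}(iii) for $g>n$. If $k=4$, use Proposition~\ref{prop:small}(i) for $g\le n^{3/2}$, Proposition~\ref{prop:large}(iii) for $n^{3/2}<g\le n^2$, and Proposition~\ref{prop:large}(i) for $g>n^2$.

\noindent\textbf{Case 4: $k=d=3$.} Propositions~\ref{prop:small}(ii), \ref{prop:large}(iii) and~\ref{prop:large}(i) give, respectively,
\[
 \frac{N_3(n,g)}{M_3}\lessapprox
 \begin{cases}
 g^{2/3}+g^{5/2}n^{-8/5},&\text{if }g\le n^{36/35},\\
 n^2/g+1+g/n,&\text{if }n^{36/35}<g\le n^{11/6},\\
 (n^2/g)^5,&\text{if }g>n^{11/6}.
 \end{cases}
\]
Each of these is $O(n^{34/35})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdim}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $m=\lfloor n/4\rfloor$. By the Cauchy--Schwarz inequality, there are $\gtrsim n^{2d-2}$ pairs of distinct $y,y'\in[m]^d$ with $|y|=|y'|$. Each gives a rectangle $(z\pm y,z\pm y')$ in $[n]^d$ for $\gtrsim n^d$ centres $z$. Append $k-2$ points, each outside the affine span of its predecessors. The result is still cospherical, so $T_k(n)\gtrsim n^{3d-2}n^{d(k-2)}=M_k$.
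\end{proof}

\subsection{Tuples in a hyperplane}
It remains to count the cospherical $(d+2)$-tuples that are not $d$-configurations.

\begin{lemma}\label{lem:coplanar}
The number of cospherical $(d+2)$-tuples in $[n]^d$ that lie in a hyperplane is $O(n^{d^2+d-3}\log n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flats}, only $O(n^{d^2-2})$ tuples lie in a $(d-2)$-flat. Consider a tuple spanning a hyperplane with primitive normal $b$. We may assume that its first $d$ points are affinely independent. The lattice $b^\perp\cap\Z^d$ has covolume $|b|$ and contains $d-1$ independent vectors of length $O(n)$. By Lemma~\ref{lem:lattice}, it has $O(n^{d-1}/|b|)$ vectors of length $O(n)$, and it has a nonzero vector $y$ with $|y|\lesssim|b|^{1/(d-1)}\lesssim n$.

It follows that the points of $[n]^d$ in the hyperplane lie on $O(n^{d-2}|y|/|b|)$ lines parallel to $y$. The first $d$ points determine the intersection of the sphere with the hyperplane, and this meets each line at most twice. The number of tuples is therefore
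\[
 \lesssim n^d\sum_{0<|b|\lesssim n^{d-1}}\left(\frac{n^{d-1}}{|b|}\right)^{d+1}\frac{|b|^{2/(d-1)}}{n^2}
 \lesssim n^{d^2+d-3}\log n,
\]
where we used $d+1-2/(d-1)\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ge3$, Lemma~\ref{lem:coplanar} gives $S(n,d)=T_d(n)+O(n^{d^2+d-3}\log n)$. The stated bounds follow from Proposition~\ref{prop:upper} and Theorem~\ref{thm:lowdim}. The case $d=2$ of the final assertion is \cite[Theorem~1.3]{GGK}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:random} and~\ref{cor:matrix}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:flats}, there are $O(n^{d^2+d-1})$ tuples of $d+2$ distinct points on a sphere or a hyperplane. In Corollary~\ref{cor:random}, we therefore expect to select $cn$ points and to delete $O(c^{d+2}n)$ of them.

The matrix in Corollary~\ref{cor:matrix} is singular exactly when two of the points coincide or the points form such a tuple. These events have probabilities $\binom{d+2}2n^{-d}+O(n^{-2d})$ and $O(n^{-d-1})$, respectively.
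\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The exponent in dimensions three and four}
We have not determined the exponent of $S(n,3)$ or $S(n,4)$, for which the values predicted in \cite{GGK} are $10$ and $18$. For $d=4$, the only missing estimate is $N_4(n,g)\lessapprox M_4$ in the range $n^{4/3}<g<n^2$. Heuristically, square-root cancellation in \eqref{eq:circle} would suffice for $g\le n^{d-2}$ when $k=d$. This would just cover $d=4$, whereas $d=3$ seems to need a different idea.

\subsection{Forbidding spheres but not hyperplanes}
The linear upper bound on $f_{\mathrm{sph}}(n,d)$ comes from covering the cube by $n$ hyperplanes. If only spheres are forbidden, then Theorem~\ref{thm:main} and the deletion method give sets of superlinear size for every $d\ge3$, and of size $n^{1+1/(d+1)-o(1)}$ for $d\ge5$. Covering the cube by concentric spheres gives the upper bound $O(n^2)$. It would be interesting to know where the truth lies.

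\end{document}
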